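# Character Formulae of Affine Lie Algebras and Macdonald Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V(\Lambda)$ be an integrable highest weight module of level $l\ge1$ over the untwisted affinization of a simple Lie algebra $\mathfrak g$. We prove that its character expands in the suitably normalized Macdonald polynomials of $\mathfrak g$ with coefficients in $\mathbb Z_{\ge0}[[q,t]]$. This holds for every $\mathfrak g$, $l$ and $\Lambda$. The coefficients are a common deformation of the level restricted Kostka polynomials, Lusztig's $q$-analogues of weight multiplicities and the $t$-string functions. At $t=0$ the expansion is the spinon character formula. The proof rests on a vanishing theorem for current algebra cohomology. As an application we extend Kirillov's limit formula from the Kostka-Foulkes to the Kostka-Macdonald polynomials.

*Contents.* *0 Introduction.* *1 Preliminaries.* 1.1 Macdonald polynomials. 1.2 The Laplacian. *2 Polarized modules.* 2.1 Linear algebra. 2.2 Critical level. 2.3 Proof. *3 Vanishing theorem.* *4 Character formulae.* 4.1 Expansion of integrable characters. 4.2 Limit of Kostka-Macdonald polynomials. *5 Discussion.*

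## 0 Introduction

The Kostka-Foulkes polynomial has been generalized in three directions without losing the positivity of its coefficients. Lusztig [Lu] defined it for every root system. Macdonald [M1] added a second parameter in type $A$, and Haiman [Hai] proved positivity there. Solvable lattice models led to a level restricted version, which is tied to affine Lie algebras by the *spinon character formula*

$$
\operatorname{ch}V(\Lambda)=\sum_{\kappa}X^{(l)}_\kappa(\Lambda)\,\frac{P_\kappa(q,0)}{(q;q)_{\kappa_1}\cdots(q;q)_{\kappa_r}}. \tag{0.1}
$$

Here $\kappa$ runs over the dominant weights of $\mathfrak g$, with Dynkin labels $\kappa_i$. The Macdonald polynomial is $P_\kappa(q,t)$, and $X^{(l)}_\kappa(\Lambda)\in\mathbb Z_{\ge0}[q]$ is a restricted one dimensional sum.

For $\widehat{\mathfrak{sl}}_n$, (0.1) was conjectured by Nakayashiki and Yamada [NY2]. Hatayama, Kirillov, Kuniba, Okado, Takagi and Yamada [HKKOTY] reduced its vacuum case to a fermionic formula by taking limits of Kostka-Foulkes polynomials. Cherednik and Feigin [CF] obtained positive expansions of this kind for products of level one characters. Kato and Loktev [KL] established (0.1) in all untwisted types.

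The aim of this paper is to combine the three directions. Restore the parameter $t$ in (0.1) and write

$$
\operatorname{ch}V(\Lambda)=\sum_\kappa \mathcal K_{\Lambda\kappa}(q,t)\,\frac{P_\kappa(q,t)}{c_\kappa(q,t)}, \tag{0.2}
$$

where $c_\kappa$ is the explicit product (1.2). Our main result, Theorem 4.1, is that

$$
\mathcal K_{\Lambda\kappa}(q,t)\in\mathbb Z_{\ge0}[[q,t]]
$$

for every simple $\mathfrak g$, every level $l\ge1$, and all $\Lambda,\kappa$. To our knowledge this was available only in boundary cases such as the following.

| Case | $\mathcal K_{\Lambda\kappa}$ becomes | Reference |
|---|---|---|
| $t=0$ | the level restricted Kostka polynomial | [KL] |
| $q=0$ | Lusztig's $q$-analogue, in the variable $t$ | [Lu] |
| $l=1$, type $ADE$ | a power of $q$ or zero | [C3] |

For $\kappa=0$ the theorem strengthens the positivity of $t$-string functions, due to Fishel, Grojnowski and Teleman [FGT] and Slofstra [Sl]. In type $A$ it refines Haiman's theorem in the large shape limit.

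Section 1 fixes notation and recalls the Laplacian on the cochain complex of a loop algebra.

In Section 2 we introduce *polarized modules*. They carry a grading on whose $p$-th piece the contravariant form has sign $(-1)^p$. The notion is modelled on the conjecture of Schmid and Vilonen [SV] on Hodge filtrations (see also [DV]), but only linear algebra is needed here. We polarize the irreducible modules of critical level and compute their characters, which are normalized Macdonald polynomials times an explicit product. Expressions of this form are familiar in physics from the Macdonald index [GRRY].

Section 3 is the heart of the paper. Theorem 3.1 says that the associated graded of *any* polarized module above the critical level has no higher current algebra cohomology. Its prototypes are the vanishing theorems of [FGT, Sl]. Those use an explicit curvature computation on a symmetric algebra, which is not available in our generality. We use instead a mapping cone built from the Casimir operator.

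In Section 4 we deduce the main theorem and show that $\mathcal K_{\Lambda\kappa}$ increases with the level. We also prove a two-parameter version of the limit formula conjectured by Kirillov [Ki], proved in [NY1] and extended in [HKKOTY]. Section 5 contains further remarks.

## 1 Preliminaries

### 1.1 Macdonald polynomials

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$. We write $\Phi,P,P^+,W$ for its roots, weight lattice, dominant weights and Weyl group, $d_1,\dots,d_r$ for its degrees, and $h^\vee$ for its dual Coxeter number. The half sums of positive roots and coroots are $\rho,\rho^\vee$. Long roots have $(\alpha|\alpha)=2$.

For $\mu\in P^+$ let $V_\mu$ be the irreducible module, $\chi_\mu$ its character, and $\mu^*$ the highest weight of its dual. Put $\gamma(\mu)=\frac12(\mu|\mu+2\rho)$. Then $\gamma(\mu)>0$ for $\mu\ne0$, and $\gamma$ is strictly increasing for the dominance order on $P^+$.

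We work in $\mathbb Z[P]^W[[q,t]]$ and denote by $[f]_\mu$ the coefficient of $\chi_\mu$ in $f$. With $(u;q)_n=\prod_{0\le j<n}(1-uq^j)$ and $\overline{e^\eta}=e^{-\eta}$, set

$$
D(u)=(u;q)_\infty^r\prod_{\alpha\in\Phi}(ue^\alpha;q)_\infty,\qquad (f,g)_{q,t}=\Bigl[f\,\bar g\,\frac{D(q)}{D(t)}\Bigr]_0 . \tag{1.1}
$$

Up to a scalar this is Macdonald's scalar product. The *Macdonald polynomials* $P_\kappa\in\chi_\kappa+\sum_{\mu<\kappa}\mathbb Z[[q,t]]\chi_\mu$ are pairwise orthogonal for it. At $t=q$ the $\chi_\mu$ are orthonormal, so $P_\kappa(q,q)=\chi_\kappa$. In particular every element of $\mathbb Z[P]^W[[q,t]]$ has a unique $(q,t)$-adically convergent expansion in the $P_\kappa$.

For $\kappa\in P^+$ and $\alpha>0$ write $n_\alpha=\kappa(\alpha^\vee)$ and $h_\alpha=\rho(\alpha^\vee)$. Define

$$
b_\kappa=(t;q)^r_\infty\prod_{\alpha>0}\frac{(q^{n_\alpha}t^{h_\alpha+1};q)_\infty}{(q^{n_\alpha}t^{h_\alpha};q)_\infty},\qquad
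c_\kappa=(q;q)^r_\infty\prod_{\alpha>0}\frac{(q^{n_\alpha+1}t^{h_\alpha};q)_\infty}{(q^{n_\alpha+1}t^{h_\alpha-1};q)_\infty}. \tag{1.2}
$$

Note that $b_0=\prod_i(t^{d_i};q)_\infty$, $c_\kappa(q,0)=\prod_i(q;q)_{\kappa_i}$ and $c_\kappa(0,t)=1$. The norm and evaluation formulae, conjectured by Macdonald and proved by Cherednik [C1, C2] (see [M2, Ch. 5]), read

$$
(P_\kappa,P_\kappa)_{q,t}=\frac{c_\kappa}{b_\kappa},\qquad
t^{\kappa(\rho^\vee)}P_\kappa(t^{-\rho^\vee})=\frac{b_0}{b_\kappa}. \tag{1.3}
$$

The argument $t^{-\rho^\vee}$ means the substitution $e^\eta\mapsto t^{-\eta(\rho^\vee)}$.

### 1.2 The Laplacian

Let $\hat{\mathfrak g}=\mathfrak g[z,z^{-1}]\oplus\mathbb CK$, $\mathfrak u=z\mathfrak g[z]$ and $\mathfrak u^-=z^{-1}\mathfrak g[z^{-1}]$. Let $x\mapsto x^*$ be the compact antilinear anti-involution. Choose a homogeneous basis $\{x_a\}$ of $\mathfrak u$ with $(x_a|x_b^*)=\delta_{ab}$.

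A *module of level* $k\in\mathbb R$ will mean a $\hat{\mathfrak g}$-module $N=\bigoplus_{m\ge0}N_m$ with $K=k$, $\dim N_m<\infty$ and $(\mathfrak gz^n)N_m\subset N_{m-n}$. We call $m$ the *energy*. The module is *Hermitian* if it carries a nondegenerate Hermitian form, possibly indefinite, such that the $N_m$ are mutually orthogonal and $\langle xv,w\rangle=\langle v,x^*w\rangle$. Highest weight vectors are placed in energy $0$, and $\operatorname{ch}N=\sum_mq^m\operatorname{ch}N_m$.

Define an operator $\Theta$ on the $V_\mu$-isotypic part of $N_m$ by

$$
\Theta=\gamma(\mu)+\sum_a x_a^*x_a-(k+h^\vee)m .
$$

It is half the Casimir operator. It commutes with $\hat{\mathfrak g}$, and it is self-adjoint if $N$ is Hermitian.

Identify $\mathfrak u^-$ with the graded dual of $\mathfrak u$, and let $C^j(N)=\bigwedge^j\mathfrak u^-\otimes N$. This space carries the cochain differential $d$ of $\mathfrak u$ and the chain differential $\partial$ of $\mathfrak u^-$. We give $\bigwedge\mathfrak u^-$ its positive definite form and fix signs so that $\partial$ is adjoint to $d$ when $N$ is Hermitian. In particular

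$$
dv=\sum_ax_a^*\otimes x_av,\qquad \partial(x_a^*\otimes v)=x_a^*v .
$$

Write $C(N)_m$ for the part of total energy $m$, and $C(N)_{m,\mu}$ for its $V_\mu$-isotypic part. These are finite dimensional subcomplexes. We shall often use that $C^j(N)_m$ involves only the $N_{m'}$ with $m'\le m-j$. The complex $\bigoplus_mC(N)_{m,0}$ computes $H^\bullet(\mathfrak g[z],\mathfrak g;N)$.

The Laplacian formula ([GL], [Ku, §3.4]) states that

$$
d\partial+\partial d=1\otimes\Theta+(k+h^\vee)m-\gamma(\mu)\qquad\text{on }C(N)_{m,\mu}. \tag{1.4}
$$

It is usually given for integrable $N$, but that case implies the general one. Indeed, on expanding the anticommutator one sees that each side differs from $1\otimes\sum x_a^*x_a$ by a matrix over $\bigwedge\mathfrak u^-$ with entries in $\mathbb C\oplus\hat{\mathfrak g}$, independent of $N$. Such entries are determined by their action on the integrable modules.

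**Lemma 1.1.** *If $k>-h^\vee$, then $H^j(C(N)_{m,0},d)=0$ for all $j\ge1$ and all $m$.*

*Proof.* Take an eigenvector of $\Theta$ in $N_{m'}$. Apply elements of $\mathfrak u$ until the result is nonzero and killed by $\mathfrak u$, and then project to an isotypic component. This shows that the eigenvalue is $\gamma(\mu)-(k+h^\vee)m''$ for some $\mu$ and some $m''\le m'$.

For $j\ge1$ only $m'<m$ occurs in $C^j(N)_{m,0}$. By (1.4) all eigenvalues of $d\partial+\partial d$ on this space are positive. The operator is therefore invertible on $H^j$, where it also acts as zero. ∎

## 2 Polarized modules

### 2.1 Linear algebra

Let $X$ be a finite dimensional $\mathfrak g$-module with a nondegenerate contravariant Hermitian form. A *polarization* of $X$ is an orthogonal decomposition $X=\bigoplus_{p\ge0}X^p$ into submodules such that $(-1)^p\langle\ ,\ \rangle$ is positive definite on $X^p$. We call $p$ the *degree*. Changing the sign on the odd pieces gives a positive definite form $(\ ,\ )_+$, and $\dagger$ denotes the adjoint for it.

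A linear map $f:X\to Y$ between polarized spaces is *admissible* if $f(X^p)\subset Y^p\oplus Y^{p-1}$. If $f=f_0+f_{-1}$ is its decomposition by degree, its adjoint for $\langle\ ,\ \rangle$ is $f_0^\dagger-f_{-1}^\dagger$.

In the next two lemmas $d$ commutes with $\mathfrak g$, $d^2=0$, and $\partial$ is the adjoint of $d$ for $\langle\ ,\ \rangle$. When $d$ is admissible we write

$$
d=A+B,\qquad \partial=A^\dagger-B^\dagger,
$$

with $A$ of degree $0$ and $B$ of degree $-1$. Then $A^2=B^2=0$. The first lemma is an algebraic form of the Kähler identities for variations of Hodge structure (cf. [Z]).

**Lemma 2.1.** *Let $(C,d)$ be a finite complex of polarized spaces with $d$ admissible. Suppose that $d\partial+\partial d$ is a real scalar $e$.*

1. *If $e>0$, then $(C,A)$ is exact.*
2. *If $e<0$, then $(C,B)$ is exact.*
3. *If $e=0$, then $H^j(C,A)\simeq H^j(C,B)\simeq H^j(C,d)$ for all $j$.*

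*Proof.* Put $\Delta_A=AA^\dagger+A^\dagger A$ and $\Delta_B=BB^\dagger+B^\dagger B$. Both are positive semidefinite, and their kernels are isomorphic to $H(C,A)$ and $H(C,B)$. The degree $0$ part of $d\partial+\partial d=e$ is

$$
\Delta_A-\Delta_B=e .
$$

This gives (1) and (2).

If $e=0$, the common kernel $\mathcal H$ is killed by $A,B,A^\dagger,B^\dagger$. Hence $C=\mathcal H\oplus\mathcal H^\perp$ as a complex for $d$. On $\mathcal H^\perp$ the differential $A$ is exact. It is the associated graded of $d$ for a finite filtration, so $d$ is exact there too. ∎

**Lemma 2.2.** *Let $X\xrightarrow{d}C^1\xrightarrow{d}C^2$ be a complex of finite dimensional $\mathfrak g$-modules with nondegenerate contravariant Hermitian forms. Assume that*

- *$C^1$ and $C^2$ are polarized, and $d:C^1\to C^2$ is admissible;*
- *$\partial:C^1\to X$ is surjective;*
- *$d\partial+\partial d$ is a real scalar $e$ on $C^1$.*

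*Then $X$ has a polarization for which $d:X\to C^1$ is admissible. Its top degree exceeds that of $C^1$ by at most one.*

*Proof.* For $u,u'\in C^1$ we have

$$
d\partial u=eu-(A^\dagger-B^\dagger)du,\qquad \langle\partial u,\partial u'\rangle=e\langle u,u'\rangle-\langle du,du'\rangle . \tag{2.1}
$$

Since $\partial^2=0$, we also have $\partial A^\dagger=\partial B^\dagger$ on $C^2$.

Suppose $e\ge0$, and set $X^p=\partial(C^{1,p}\cap\ker A)$. From $C^{1,p}=(C^{1,p}\cap\ker A)\oplus A^\dagger C^{2,p}$ we get

$$
\partial C^{1,p}\subset X^p+\partial B^\dagger C^{2,p}\subset X^p+\partial C^{1,p+1}.
$$

By descending induction on $p$, the $X^p$ span $X$. For $u,u'\in\ker A$ of degrees $p,p'$, (2.1) gives

$$
\langle\partial u,\partial u'\rangle=\delta_{pp'}(-1)^p\bigl(e(u,u')_++(Bu,Bu')_+\bigr).
$$

So the $X^p$ are mutually orthogonal and semidefinite with the required signs. A null vector of $X^p$ would lie in the radical of $X$, which is zero. Thus each $X^p$ is definite and the sum is direct. Finally

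$$
d\partial u=(e+B^\dagger B)u-A^\dagger Bu
$$

has components of degrees $p$ and $p-1$ only.

Suppose $e<0$, and set $X^{p+1}=\partial(C^{1,p}\cap\ker B)$ and $X^0=0$. Now $C^{1,p}=(C^{1,p}\cap\ker B)\oplus B^\dagger C^{2,p-1}$ gives $\partial C^{1,p}\subset X^{p+1}+\partial C^{1,p-1}$. So these spaces span $X$, by ascending induction. For $u,u'\in\ker B$ of degrees $p,p'$,

$$
\langle\partial u,\partial u'\rangle=\delta_{pp'}(-1)^{p+1}\bigl(|e|(u,u')_++(Au,Au')_+\bigr),\qquad
d\partial u=B^\dagger Au+(e-A^\dagger A)u .
$$

The last vector has components of degrees $p+1$ and $p$, and we conclude as before. ∎

A *polarized module* is a Hermitian module $N$ with a polarization of each $N_m$ such that every element of $\mathfrak u$ acts admissibly. Then $\mathfrak u^-N^p\subset N^p\oplus N^{p+1}$.

A tensor product of polarized modules is polarized by the total degree. An integrable module $V(\Lambda)$ is unitary [Ka, Theorem 11.7], so it is polarized with everything in degree $0$.

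The filtration $F_pN=\bigoplus_{p'\le p}N^{p'}$ is stable under $\mathfrak g[z]$, so $\operatorname{gr}N$ is a $\mathfrak g[z]$-module. Placing $\bigwedge\mathfrak u^-$ in degree $0$ polarizes $C(N)$. Its differential $d$ is admissible, and $(C(N),A)$ is the cochain complex of $\operatorname{gr}N$. Put

$$
\operatorname{ch}_yN=\sum_{m,p}q^my^p\operatorname{ch}N^p_m .
$$

The differential $A$ preserves $p$, while $B$ preserves $p+j$ on $C^j$. With these gradings the Euler characteristics are

$$
\operatorname{ch}_yN\cdot D(q)\quad\text{for }A,\qquad \operatorname{ch}_yN\cdot D(qy)\quad\text{for }B. \tag{2.2}
$$

### 2.2 Critical level

Let $\mathbb V_\kappa$ be the module of level $-h^\vee$ induced from $V_\kappa$, and let $L_\kappa$ be its irreducible quotient. The latter is Hermitian, with positive form on $V_\kappa$. We quote two results of Frenkel and Gaitsgory [FG1, FG2], also obtained by Arakawa [Ar].

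**(a)** The ring $Z=\operatorname{End}_{\hat{\mathfrak g}}\mathbb V_\kappa$ is commutative, graded by energy and connected. The module $\mathbb V_\kappa$ is free over $Z$, and $L_\kappa=\mathbb V_\kappa\otimes_Z\mathbb C$.

**(b)** One has

$$
\operatorname{ch}L_\kappa=\frac{\chi_\kappa}{\prod_{\alpha>0}(1-q^{n_\alpha+h_\alpha})\prod_{\alpha\in\Phi}(qe^\alpha;q)_\infty}=\frac{b_\kappa(q,q)\,\chi_\kappa}{D(q)} .
$$

By (a), a graded free resolution of $\mathbb C$ over $Z$ yields a resolution of $L_\kappa$ by sums of shifted copies of $\mathbb V_\kappa$. These are free over $U(\mathfrak u^-)$, so the homology of $\partial$ on $C(L_\kappa)$ is $V_\kappa$-isotypic. By adjointness,

$$
H^\bullet(C(L_\kappa)_{m,\mu},d)=0\qquad(\mu\ne\kappa). \tag{2.3}
$$

**Proposition 2.3.** *The module $L_\kappa$ has a polarization whose degrees in energy $m$ are at most $m$. With $t=qy$, its character is*

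$$
\operatorname{ch}_yL_\kappa=\frac{b_\kappa P_\kappa}{D(t)} .
$$

### 2.3 Proof

Write $L=L_\kappa$. We proceed in three steps.

*Step 1: the polarization.* On $L$ we have $\Theta=\gamma(\kappa)$. By (1.4), the Laplacian on $C(L)_{m,\mu}$ is the scalar

$$
e=\gamma(\kappa)-\gamma(\mu).
$$

Place $L_0$ in degree $0$. Let $m\ge1$, and suppose that the lower energies are polarized with $\mathfrak u$ acting admissibly. Then $C^1(L)_m$ and $C^2(L)_m$ are polarized, and $d$ is admissible between them. The map $\partial:C^1(L)_m\to L_m$ is onto, because $L_0$ generates $L$ under $\mathfrak u^-$. Lemma 2.2, applied to each isotypic component, polarizes $L_m$ as required.

Since $p\le m$, the series $F=\operatorname{ch}_yL$ lies in $\mathbb Z[P]^W[[q,t]]$.

*Step 2: $F$ is proportional to $P_\kappa/D(t)$.* Let $S$ be the finite set of $\mu\in P^+$ with $\gamma(\mu)<\gamma(\kappa)$, and put $G=F\cdot D(t)$. By Lemma 2.1 (2), (3) and (2.3),

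$$
(C(L)_{m,\mu},B)\text{ is exact for }\mu\notin S\cup\{\kappa\}. \tag{2.4}
$$

By (2.2), $G$ is therefore a combination of the $\chi_\mu$ with $\mu\in S\cup\{\kappa\}$. Lemma 2.1 (1) and (2.2) give

$$
(G,\chi_\mu)_{q,t}=[F\cdot D(q)]_\mu=0\qquad(\mu\in S).
$$

The polynomial $P_\kappa$ has the same two properties, since $S$ is closed downwards in the dominance order and contains all $\mu<\kappa$.

Let $g=[G]_\kappa$. Then $G-gP_\kappa$ lies in the span of $\{\chi_\mu\}_{\mu\in S}$ and is orthogonal to that span. The Gram matrix of this set is the identity modulo $(q,t)$, hence invertible. Therefore $G=gP_\kappa$. By (b) we have $g(q,q)=b_\kappa(q,q)$.

*Step 3: $g=b_\kappa$.* The series $g/b_\kappa$ has constant term $1$ and specializes to $1$ at $t=q$. It therefore suffices to show that its coefficients are nonnegative. We do so by restricting to Kostant's slice, which is the classical limit of the Drinfeld-Sokolov reduction.

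Let $R$ be the symmetric algebra of $\mathfrak g[z,z^{-1}]/\mathfrak g[z]\simeq\mathfrak u^-$. Through the residue pairing it is the coordinate ring of $\mathfrak g[[z]]$. It acts on $M=\operatorname{gr}L$ by the degree $+1$ components of $\mathfrak u^-$, and a generator $xz^{-n-1}$ has weight $tq^n$. The $R$-module $M$ is equivariant for $\mathbf G[[z]]$, where $\mathbf G$ is the simply connected group of $\mathfrak g$.

Take a minimal graded free resolution $E_\bullet\otimes R\to M$, equivariant for the maximal torus. The spaces $E_j=\operatorname{Tor}^R_j(M,\mathbb C)$ are computed by the Koszul complex, which is $(C(L),-B^\dagger)$. Hence $E_j\simeq H^j(C(L),B)$ and

$$
\sum_j(-1)^j\operatorname{ch}E_j=G .
$$

By (2.4), the torus weights of all the $E_j$ lie in one finite set. Moreover $E_j$ lives in energies $\ge j$.

Let $(\mathsf e,2\rho^\vee,\mathsf f)$ be a principal $\mathfrak{sl}_2$-triple, and let $\mathcal S=\mathsf f+\mathfrak g^{\mathsf e}$. The action map $\mathbf G\times\mathcal S\to\mathfrak g$ is smooth [Ko]. So are its jet maps, and thus

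$$
a:\mathbf G[[z]]\times\mathcal S[[z]]\to\mathfrak g[[z]]
$$

is flat. Let $R'$ be the coordinate ring of $\mathcal S[[z]]$. By equivariance, the derived pullback of $M$ along $a$ is $\mathbb C[\mathbf G[[z]]]\otimes(M\otimes_R^{\mathbb L}R')$. Flatness then gives $\operatorname{Tor}^R_j(M,R')=0$ for $j>0$. Thus the complex $E_\bullet\otimes R'$ has homology only at $j=0$.

Now specialize the gradings by $e^\eta\mapsto t^{-\eta(\rho^\vee)}$. The ideal of $\mathcal S[[z]]$ is generated by the elements $xz^{-n-1}-\delta_{n0}(x|\mathsf f)$ with $x\in[\mathsf e,\mathfrak g]$, so it is homogeneous for the resulting bigrading. The ring $R'$ is polynomial on generators of weights $t^{d_i}q^n$ $(n\ge0)$, and its character is $1/b_0$.

An element of $E_j$ of energy $m$ now has total degree $m+O(1)$ in $q,t$. So each bidegree of the whole complex $E_\bullet\otimes R'$ is finite dimensional. Taking the Euler characteristic and using (1.3), we obtain

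$$
\operatorname{ch}(M\otimes_RR')=\frac{G(t^{-\rho^\vee})}{b_0}=t^{-\kappa(\rho^\vee)}\,\frac g{b_\kappa}.
$$

The left side has nonnegative coefficients. ∎

## 3 Vanishing theorem

Lemma 2.1 requires the Laplacian to be a scalar. This fails for a tensor product, where $\Theta$ has several eigenvalues and does not respect the polarization. We overcome this by passing to a mapping cone on which the Laplacian is scalar again.

**Theorem 3.1.** *Let $N$ be a polarized module of level $k>-h^\vee$. Then*

$$
H^j(\mathfrak g[z],\mathfrak g;\operatorname{gr}N)=0\qquad(j\ge1).
$$

*Consequently*

$$
\bigl[\operatorname{ch}_yN\cdot D(q)\bigr]_0=\sum_{m,p}q^my^p\dim\bigl((\operatorname{gr}N)^{\mathfrak g[z]}\bigr)^p_m . \tag{3.1}
$$

*Proof.* Formula (3.1) follows from the vanishing and (2.2). Fix an energy $m_0$. We show that $H^j(C(N)_{m_0,0},A)=0$ for $j\ge1$.

*Step 1: the cone.* Put $s=-(k+h^\vee)m_0$ and $N'=N/\ker(s-\Theta)$. Let $\pi:N\to N'$ be the projection. Define $\iota:N'\to N$ and a form on $N'$ by

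$$
\iota\pi v=(s-\Theta)v,\qquad \langle\pi v,\pi w\rangle=\langle(s-\Theta)v,w\rangle .
$$

Then $N'$ is a Hermitian module of level $k$. The maps $\iota$ and $\pi$ are mutually adjoint $\hat{\mathfrak g}$-homomorphisms, and both composites equal $s-\Theta$.

Let $\tilde C^j=C^j(N')\oplus C^{j-1}(N)$, with the direct sum form. We give it the differential $\tilde d$ below, whose adjoint is $\tilde\partial$:

$$
\tilde d(a,b)=(da,\ \iota a-db),\qquad \tilde\partial(a,b)=(\partial a+\pi b,\ -\partial b).
$$

Since $\iota$ and $\pi$ commute with $d$ and $\partial$,

$$
(\tilde d\tilde\partial+\tilde\partial\tilde d)(a,b)=\bigl((d\partial+\partial d+\pi\iota)a,\ (d\partial+\partial d+\iota\pi)b\bigr).
$$

By (1.4) the operator $\Theta$ cancels. The Laplacian on $\tilde C_{m,\mu}$ is thus the scalar

$$
e(m,\mu)=(k+h^\vee)(m-m_0)-\gamma(\mu). \tag{3.2}
$$

*Step 2: polarization of $N'$.* We polarize $N'_m$ by induction on $m\ge0$ so that both $\mathfrak u$ and $\iota$ act admissibly on it. The spaces

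$$
\tilde C^1_m=C^1(N')_m\oplus N_m,\qquad \tilde C^2_m=C^2(N')_m\oplus C^1(N)_m
$$

involve $N'$ only in energies below $m$. So they are already polarized, and $\tilde d$ is admissible between them. The map $\tilde\partial:\tilde C^1_m\to\tilde C^0_m=N'_m$ is onto because $\pi$ is. By (3.2), Lemma 2.2 applies to each isotypic component. It polarizes $N'_m$ so that $a\mapsto(da,\iota a)$ is admissible, as required.

Decompose $\iota=\iota_0+\iota_{-1}$ and $\pi=\pi_0+\pi_1$ by degree, so that $\pi_1=-\iota_{-1}^\dagger$. Comparing the extreme degrees in $d\iota=\iota d$ and $d\pi=\pi d$ shows that $\iota_0$ and $\pi_1$ commute with $A$, and that $\iota_{-1}$ commutes with $B$. Write $\tilde d=\tilde A+\tilde B$. Then $(\tilde C,\tilde A)$ is the cone of $\iota_0$, and $(\tilde C,\tilde B)$ is the cone of $\iota_{-1}$.

*Step 3: energies below $m_0$.* Let $m<m_0$. Then $e(m,\mu)<0$ for every $\mu$. By Lemma 2.1 (2),

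$$
\iota_{-1}:(C(N')_m,B)\to(C(N)_m,B)
$$

is a quasi-isomorphism. Suppose that $\iota_{-1}:N'\to N$ is bijective in energies below $m$. Then this chain map is bijective on $C^j$ for all $j\ge1$, and being a quasi-isomorphism it is bijective on $C^0$ as well.

By induction $\iota_{-1}$, and hence $\pi_1$, is bijective in all energies below $m_0$.

*Step 4: energy $m_0$.* We now restrict all complexes to the component $(m,\mu)=(m_0,0)$, where $e=0$. Let $j\ge1$. In the exact sequence

$$
H^j(C(N),d)\to H^{j+1}(\tilde C,\tilde d)\to H^{j+1}(C(N'),d)
$$

the outer terms vanish by Lemma 1.1. By Lemma 2.1 (3) we get $H^{j+1}(\tilde C,\tilde A)=0$. Hence

$$
\iota_0:H^j(C(N'),A)\to H^j(C(N),A)
$$

is surjective.

By Step 3, $\pi_1$ is bijective on $C^j$ and on $C^{j+1}$, and so on $j$-cocycles. Hence

$$
\pi_1:H^j(C(N),A)\to H^j(C(N'),A)
$$

is surjective too. The composite $\iota_0\pi_1$ is a surjective endomorphism of the finite dimensional graded space $H^j(C(N),A)$. It raises the degree by one, so it is nilpotent. The space is therefore zero. ∎

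## 4 Character formulae

### 4.1 Expansion of integrable characters

**Theorem 4.1.** *Let $\mathfrak g$ be any simple Lie algebra, and let $\Lambda$ be a dominant integral weight of $\hat{\mathfrak g}$ of level $l\ge1$. Define $\mathcal K_{\Lambda\kappa}(q,t)$ by (0.2).*

1. *One has $\mathcal K_{\Lambda\kappa}(q,t)\in\mathbb Z_{\ge0}[[q,t]]$. More precisely,*
$$
\mathcal K_{\Lambda\kappa}(q,t)=\sum_{m\ge p\ge0}q^{m-p}t^p\dim\Bigl(\bigl(V(\Lambda)\otimes\operatorname{gr}L_{\kappa^*}\bigr)^{\mathfrak g[z]}\Bigr)^p_m .
$$
2. *The difference $\mathcal K_{\Lambda+\Lambda_0,\kappa}-\mathcal K_{\Lambda\kappa}$ lies in $\mathbb Z_{\ge0}[[q,t]]$.*
3. *If $l>(n-1)h^\vee$, then for all $\kappa^{(1)},\dots,\kappa^{(n)}\in P^+$,*
$$
\Bigl[\operatorname{ch}V(\Lambda)\,D(q)\prod_{i=1}^n\frac{b_{\kappa^{(i)}}P_{\kappa^{(i)}}}{D(t)}\Bigr]_0\in\mathbb Z_{\ge0}[[q,t]] .
$$

*Proof.* By orthogonality and (1.3), $\mathcal K_{\Lambda\kappa}=b_\kappa(\operatorname{ch}V(\Lambda),P_\kappa)_{q,t}$. Since $\overline{P_\kappa}=P_{\kappa^*}$ and $b_\kappa=b_{\kappa^*}$, Proposition 2.3 turns this into

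$$
\mathcal K_{\Lambda\kappa}=[\operatorname{ch}_yN\cdot D(q)]_0,\qquad N=V(\Lambda)\otimes L_{\kappa^*},\quad t=qy .
$$

The module $N$ is polarized of level $l-h^\vee>-h^\vee$. Its degrees satisfy $p\le m$, and $\operatorname{gr}N=V(\Lambda)\otimes\operatorname{gr}L_{\kappa^*}$. So (1) follows from (3.1).

The same argument for $V(\Lambda)\otimes L_{\kappa^{(1)}}\otimes\cdots\otimes L_{\kappa^{(n)}}$, of level $l-nh^\vee$, proves (3).

For (2), let $v_0$ be the highest weight vector of $V(\Lambda_0)$. It is killed by $\mathfrak g[z]$. The map $v\mapsto v\otimes v_0$, followed by the projection $V(\Lambda)\otimes V(\Lambda_0)\to V(\Lambda+\Lambda_0)$, is a graded $\mathfrak g[z]$-homomorphism. It is injective, because a nonzero kernel would contain the highest weight vector of $V(\Lambda)$. It therefore embeds the spaces of invariants in (1). ∎

**Example 4.2.** Let $\mathfrak g=\mathfrak{sl}_2$ and $\Lambda=2\Lambda_0$. We label a weight by its Dynkin label, and dots stand for terms of total degree at least $5$. We have

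$$
\operatorname{ch}V(\Lambda)=1+q\chi_2+q^2(\chi_4+\chi_2+1)+q^3(\chi_4+3\chi_2+1)+q^4(3\chi_4+4\chi_2+3)+\cdots .
$$

Here $P_2=\chi_2+(q-t)/(1-qt)$ and $c_\kappa=(q;q)_\kappa(q^{\kappa+1}t;q)_\infty$. Expanding gives

$$
\mathcal K_{\Lambda0}=1+q^2t^2+\cdots,\qquad \mathcal K_{\Lambda2}=q+q^2t+q^3t+\cdots,\qquad \mathcal K_{\Lambda4}=q^2+q^4+\cdots .
$$

At $t=0$ these are the level $2$ restricted one dimensional sums $1$, $q$ and $q^2+q^4$ for paths of lengths $0$, $2$ and $4$.

### 4.2 Limit of Kostka-Macdonald polynomials

In this subsection $\mathfrak g=\mathfrak{sl}_l$ and the level is $n$, where $l,n\ge2$. Let $K_{\lambda\mu}(q,t)$ be the Kostka-Macdonald polynomial [M1, VI.8], and set

$$
H_\mu(x)=\sum_\lambda K_{\lambda\mu}(t,q)\,s_\lambda(x_1,\dots,x_n).
$$

At $t=0$ its coefficients are the Kostka-Foulkes polynomials $K_{\lambda\mu}(q)$.

Fix a partition $\nu$ with $\nu_1<l$, and regard its conjugate $\kappa=\nu'$ as a dominant weight of $\mathfrak{sl}_l$. Consider the character of $nl$ free fermions,

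$$
\mathcal F=\prod_{a=1}^n\prod_{i=1}^l(-x_aw_i;q)_\infty\,(-q/x_aw_i;q)_\infty .
$$

Take its part of degree $|\nu|$ in $x$, and put $x_1\cdots x_n=w_1\cdots w_l=1$. By level-rank duality [Has, NT] the result is

$$
\frac1{(q;q)_\infty}\sum_\Lambda\operatorname{ch}V(\Lambda)(w)\,\operatorname{ch}W_\Lambda(x). \tag{4.1}
$$

Here $\Lambda$ runs over the level $n$ dominant integral weights of $\widehat{\mathfrak{sl}}_l$. Each $W_\Lambda$ is zero or an irreducible integrable $\widehat{\mathfrak{sl}}_n$-module of level $l$, with the energy grading inherited from the Fock space.

**Theorem 4.3.** *Let $\mu=(l^{nM})\cup\nu$ and $E_M=\frac12nlM(M-1)+M|\nu|$. On $x_1\cdots x_n=1$ we have, coefficientwise in $q$ and $t$,*

$$
\lim_{M\to\infty}q^{-E_M}H_\mu(x)=\sum_\Lambda\mathcal K_{\Lambda\kappa}(q,t)\,\operatorname{ch}W_\Lambda(x).
$$

*In particular the limit is a $\mathbb Z_{\ge0}[[q,t]]$-linear combination of level $l$ integrable characters.*

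*Proof.* Apply the plethystic substitution $x\mapsto x/(1-q)$ to the dual Cauchy identity [M1, VI (5.4)]. With the definition of $K_{\lambda\mu}$, this gives

$$
\prod_{a,i}(-x_aw_i;q)_\infty=\sum_{\eta_1\le l}H_\eta(x)\,\frac{P_{\eta'}(w;q,t)}{c'_{\eta'}},\qquad
c'_\xi=\prod_{1\le i\le j\le l}\bigl(q^{\xi_i-\xi_j+1}t^{j-i};q\bigr)_{\xi_j-\xi_{j+1}},
$$

where $\xi_{l+1}=0$. Replace $x$ by $q^{-M}x$. The left side becomes

$$
q^{-nlM(M+1)/2}(x_1\cdots x_n)^{lM}(w_1\cdots w_l)^{nM}\,\mathcal F_M,\qquad
\mathcal F_M=\prod_{a,i}(-x_aw_i;q)_\infty(-q/x_aw_i;q)_M .
$$

On the right side, $H_\mu$ is multiplied by $q^{-M|\mu|}$, and $P_{\mu'}=(w_1\cdots w_l)^{nM}P_{\nu'}$. Hence, on $x_1\cdots x_n=1$, the series $q^{-E_M}H_\mu$ is $c'_{\mu'}$ times the coefficient of $P_{\nu'}(w)$ in $\mathcal F_M$.

As $M\to\infty$ we have $\mathcal F_M\to\mathcal F$. Comparison with (1.2) shows that $c'_{\mu'}\to(q;q)_\infty c_\kappa$. The claim now follows from (4.1), (0.2) and Theorem 4.1. ∎

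For $t=0$ and $\nu=\emptyset$ only $\Lambda=n\Lambda_0$ contributes, with $W_\Lambda=V(l\Lambda_0)$. This is Kirillov's formula [Ki, NY1]. For $t=0$ and general $\nu$ one recovers the limit in [HKKOTY, Section 3.3] with $s=1$ and $r_1=0$.

## 5 Discussion

### 5.1 $t$-string functions

The affine analogues $m^\Lambda_\xi(t)$ of Lusztig's polynomials, studied in [V], are the coefficients of $e^\xi$ in the product of the character of $V(\Lambda)$ with

$$
\prod_{\beta>0}\Bigl(\frac{1-e^{-\beta}}{1-te^{-\beta}}\Bigr)^{\operatorname{mult}\beta},
$$

where $\beta$ runs over the positive affine roots. For $W$-invariant $f$, the constant term of $f\prod_{\alpha>0}(1-e^{-\alpha})/(1-te^{-\alpha})$ is the multiplicity of the trivial character in $f$ times the graded character of the ring of functions on the nilpotent cone. It follows that

$$
\sum_{m\ge0}m^\Lambda_{l\Lambda_0-m\delta}(t)\,q^m=\prod_i(1-t^{d_i})\,(\operatorname{ch}V(\Lambda),1)_{q,t}=\frac{\mathcal K_{\Lambda0}(q,t)}{\prod_i(qt^{d_i};q)_\infty}.
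$$

So Theorem 4.1 says that this $t$-string function remains positive after multiplication by $\prod_i(qt^{d_i};q)_\infty$. In type $ADE$ that product is the inverse of the basic $t$-string function [V].

### 5.2 Open problems

Theorem 4.1 expresses the coefficients of $\mathcal K_{\Lambda\kappa}$ as dimensions, but it gives no combinatorial rule for them. At $t=0$ they count restricted paths by their energy. It would be interesting to find an extension of those paths with a second statistic, and a fermionic formula, for general $t$. We have also not treated twisted affine algebras or Macdonald polynomials with unequal parameters.
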